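\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Mass}{Mass}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Her}{\mathrm{Her}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\calO}{\mathcal O}

\begin{document}

\title{The superspecial mass formula by counting Gram matrices}
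\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yu's mass formula for superspecial abelian
varieties with quaternion multiplication, including the correction of
Terakado, Xue and Yu. All finite local factors come from counting
invertible matrices over finite fields.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$, a totally
real field $F$ of degree $d$, and a totally indefinite quaternion
$F$-algebra $B$ of discriminant $\Delta$. We suppose $p$ unramified in
$B$, that is, unramified in $F$ and prime to $\Delta$; the prime $p=2$ is
allowed. Fix also a positive involution $*$ of $B$, a $*$-stable maximal
order $O_B$, and an integer $g=2dm$ with $m\ge 1$. We consider triples
$(A,\lambda,\iota)$ over $k$, where $A$ is a product of $g$ supersingular
elliptic curves, $\lambda$ is a principal polarization, and
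$\iota:O_B\to\End(A)$ is a ring embedding with
$\lambda\iota(b^*)=\iota(b)^t\lambda$ for $b\in O_B$. Their isomorphism
classes form a set $\Lambda^B_g$, whose mass is
\[
 \Mass(\Lambda^B_g):=\sum_{(A,\lambda,\iota)\in\Lambda^B_g}
 |\Aut(A,\lambda,\iota)|^{-1}.
\]

Let $D$ be the quaternion $\Q$-algebra ramified at $p$ and $\infty$ only,
and write $B\otimes_\Q D\simeq M_2(B')$. The quaternion $F$-algebra $B'$ is
totally definite. Its discriminant $\Delta'$ is the product of $\Delta$ and
the primes $v|p$ of odd residue degree. One has
$b^*=\gamma\bar b\gamma^{-1}$ for some $\gamma\in B^\times$ with
$\bar\gamma=-\gamma$, unique up to $F^\times$ \cite[\S21]{mumford}. Put
\[
 S:=\{\,v|\Delta \ :\ \ord_v(\Nrd\gamma)\text{ is even}\,\}.
\]

For $B=M_2(\Q)$ the mass was found by Ekedahl \cite{ekedahl}, using work of
Hashimoto and Ibukiyama \cite{hi}. C.-F.~Yu \cite[Theorem 1.2]{yu} extended
it as follows.

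\begin{thm}[Yu]\label{11}
If $S=\emptyset$, then $\Mass(\Lambda^B_g)$ equals
\begin{equation}\label{eq:yu}
 \frac{(-1)^{dm(m+1)/2}}{2^{md}}\prod_{i=1}^m\Big\{\zeta_F(1-2i)
 \prod_{v|\Delta'}\big(q_v^i+(-1)^i\big)
 \prod_{v|p,\,v\nmid\Delta'}(q_v^i+1)\Big\},
\end{equation}
where $q_v$ is the order of the residue field at $v$.
\end{thm}

In \cite{yu} the formula is printed with no condition on $S$. Terakado, Xue
and Yu \cite{txy} later found that the factors at $S$ have to be changed. We
prove the statement for every involution, in the corrected form below. It
reduces to Theorem~\ref{11} when $S=\emptyset$.

\begin{thm}\label{12}
For all $(B,*,O_B)$, $p$ and $m$ as above,
\[
 \Mass(\Lambda^B_g)=\frac{(-1)^{dm(m+1)/2}}{2^{md}}
 \prod_{i=1}^m\zeta_F(1-2i)\prod_{v|p\Delta}c_v,
\]
where
\[
 c_v=\begin{cases}
 \prod_{i=1}^m(q_v^i+(-1)^i) & \text{if $v|\Delta'$ and $v\notin S$,}\\
 \prod_{i=1}^m(q_v^i+1) & \text{if $v|p$ and $v\nmid\Delta'$,}\\
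 \prod_{i=1}^{m/2}(q_v^{4i-2}-1) & \text{if $v\in S$ and $m$ is even,}\\
 0 & \text{if $v\in S$ and $m$ is odd.}
 \end{cases}
\]
\end{thm}

The correction cannot be avoided. Take $B=(-1,3)_\Q$, an element $\gamma$
with $\gamma^2=-1$, a maximal order containing $\gamma$, and $p\ge5$. Then
$S=\{2,3\}$ and $\Lambda^B_2$ is empty, while \eqref{eq:yu} equals
$(p-1)/12$.

The proof in \cite{yu} passes to a double coset space by \cite{yu:smf} and
two Hasse principles. It then compares that space with the one in Shimura's
mass formula \cite{shimura}, by finding a normal form for the polarized
Dieudonn\'e module and computing its automorphism group. Non-emptiness and
the classification of the local lattices are supplied in \cite{txy}. We use
none of these results. The point is that one need not know the local
isometry classes or their stabilizers. Only the sum of the inverse volumes
of the stabilizers matters, and this sum is read off from the volume of the
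set of all possible Gram matrices.

There are four steps. Section 2 replaces abelian varieties by self-dual
lattices. Section 3 describes the local lattices by Gram matrices. Section 4
writes the mass as a product of local masses, and Section 5 evaluates them.
Besides basic facts on quaternion orders and polarizations, we quote the
classical theorems of Deligne--Ogus--Shioda, Eichler and Hasse--Schilling,
Weil's theorem that a quaternion unitary group has Tamagawa number one, and
the functional equation of $\zeta_F$.

The tools have earlier sources. The passage to lattices is that of
Ibukiyama, Katsura and Oort \cite{iko} and Ribet \cite{ribet}. In the
present setting it appears in Xue and Yang \cite[\S5.1]{xy}, together with
the uniqueness of the ambient space; they go on to classify local lattices
in order to study the existence of polarizations. Morita reductions like the
one in Section 3 occur in \cite{yu,txy,xy}. The measure of Section 4 is the
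one behind Siegel's local densities (see \cite{weil,gan-yu}), and sums of
masses over several genera are treated, for quadratic forms, in
\cite{hanke}.

\medskip
\noindent{\bf Notation.}
A bar denotes the canonical involution of a quaternion algebra. On $2\times2$
matrices it is $\bar z=Jz^\top J^{-1}$, where $\top$ is the transpose and
$J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. A subscript
$v$ or $\ell$ denotes completion at a place of $F$ or of $\Q$. For finite
$v$, the ring of integers of $F_v$ is $O_{F,v}$ and its residue field is
$\kappa_v$. We write $D_F$ for the discriminant of $F$, and $\A_F$,
$\A_{F,f}$ for its adeles and finite adeles.

\section{Self-dual lattices}

Choose a supersingular elliptic curve $E$ over $k$. The ring $R:=\End(E)$ is
a maximal order of $D$. A \emph{form} on a finite-dimensional
$(B,D)$-bimodule is a $\Q$-bilinear $D$-valued pairing $\varphi$ such that
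\[
 \varphi(x,ya)=\varphi(x,y)a,\qquad
 \varphi(y,x)=\overline{\varphi(x,y)},\qquad
 \varphi(bx,y)=\varphi(x,b^*y)
\]
for $a\in D$ and $b\in B$. It is \emph{positive} if $\varphi(x,x)>0$ for
$x\ne0$. A \emph{lattice} is a full $\Z$-lattice $L$ stable under $O_B$ and
$R$, and its dual is $L^\vee:=\{y:\varphi(L,y)\subset R\}$. Forms, lattices
and duals for $(B_v,D_\ell)$-bimodules, $v|\ell$, are defined in the same
way.

Since $B\otimes D^{\rm op}\simeq M_2(B')$, there is a single simple bimodule
$W_1$. It has dimension $8$ over $F$ and $2d$ over $D$, and we identify
$\End(W_1)$ with $B'$. The bimodule $B\otimes D$ carries the positive form
$(b\otimes a,b'\otimes a')\mapsto\Tr_{B/\Q}(b^*b')\,\bar aa'$, which
restricts to a positive form $\varphi_1$ on a copy of $W_1$. The adjoint
involution of $\varphi_1$ on $B'$ is positive. As $B'$ is totally definite,
it is the canonical involution.

Let $(W,\varphi)$ be the orthogonal sum of $m$ copies of $(W_1,\varphi_1)$.
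Then $\End(W)=M_m(B')$, with adjoint involution $u^\dagger=\bar u^\top$. Put
\[
 \Her:=\{h\in M_m(B'):h^\dagger=h\},
\]
and let $G$ be the algebraic group over $F$ defined by $u^\dagger u=1$. The
forms on $W$ are the pairings $\varphi(x,hy)$ with $h\in\Her$.

\begin{lemma}\label{21}
{\rm (1)} Every positive form on $W$ is isometric to $\varphi$.

{\rm (2)} For finite $v$, every invertible $h\in\Her_v$ equals $u^\dagger u$
for some $u\in\GL_m(B'_v)$.
\end{lemma}

\begin{proof}
Both parts ask us to write a Hermitian matrix $h$ as $u^\dagger u$. By
Gram--Schmidt we may take $h$ diagonal, and it suffices that its entries be
reduced norms. In (2) this holds because $\Nrd(B_v'^\times)=F_v^\times$. In
(1) the entries are elements of $F$ acting on $W_1$ as positive self-adjoint
operators, so they are totally positive. Such elements are reduced norms by
the Hasse--Schilling theorem \cite[(33.15)]{reiner}.
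\end{proof}

Let $X$ be the set of self-dual lattices in $(W,\varphi)$.

\begin{prop}\label{22}
There is a bijection $\Lambda^B_g\simeq G(F)\backslash X$ under which
automorphism groups become stabilizers.
\end{prop}

\begin{proof}
As $g\ge2$, every product of $g$ supersingular elliptic curves is isomorphic
to $E^g$ (Deligne--Ogus--Shioda, see \cite[\S1.6]{li-oort}), and every right
$R$-lattice of rank $g$ is isomorphic to $R^g$ (Eichler \cite{eichler}). Both
objects have endomorphism ring $M_g(R)$, so $A\mapsto L:=\Hom(E,A)$ is an
equivalence between the two categories. An action $\iota$ amounts to an
$(O_B,R)$-bimodule structure on $L$.

Identify $E^t$ with $E$. A homomorphism $\lambda:E^g\to(E^g)^t$ is then a
matrix over $R$, namely the Gram matrix of the pairing
$\varphi_\lambda(x,y)=x^t\lambda y$ on $L$. It is a principal polarization
exactly when this matrix is Hermitian, positive definite and invertible
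(\cite[\S21]{mumford}, \cite[Proposition 2.8]{iko}). The condition
$\lambda\iota(b^*)=\iota(b)^t\lambda$ reads
$\varphi_\lambda(x,b^*y)=\varphi_\lambda(bx,y)$. Thus our triples correspond
to self-dual lattices in bimodules of $D$-dimension $g$ with a positive
form. By Lemma~\ref{21}(1), every such bimodule is isometric to
$(W,\varphi)$.
\end{proof}

\section{Gram matrices}

Let $v$ be a finite place over a prime $\ell$, and let $X_v$ be the set of
self-dual lattices in $W_v$. We first describe them as bimodules, ignoring
their isometry type.

\begin{lemma}\label{31}
There is a lattice $P\subset W_{1,v}$ with the following properties.

{\rm (1)} The order $\calO_v:=\End(P)$ of $B'_v$ is isomorphic to $O_{B,v}$
if $v\nmid p$, and to $O_{F,v}\otimes_{\Z_p}R_p$ if $v|p$.

{\rm (2)} $P^\vee=\delta P$, where $\delta\in F_v^\times$ if $v\notin S$, and
$\delta\in F_v^\times\Pi$ for a uniformizer $\Pi$ of $\calO_v$ if $v\in S$.

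{\rm (3)} Every $L\in X_v$ is isomorphic to $P^m$ as a bimodule.
\end{lemma}

\begin{proof}
Up to isomorphism, $W_{1,v}$ is the only $(B_v,D_\ell)$-bimodule of
$F_v$-dimension $8$. Its nonzero forms are the $\varphi_1(x,cy)$ with
$c\in F_v^\times$, because the self-adjoint elements of $B'_v$ are scalars.
So we may work in any such bimodule with any nonzero form. We take
$P=N\otimes_{\Z_\ell}T$ with the form
\[
 (n\otimes x,\ n'\otimes y)\longmapsto
 \Tr_{F_v/\Q_\ell}\big(\beta(n,\gamma^{-1}n')\big)\,\theta(x,y),
\]
where the data are as follows.
\[
\begin{array}{c|c|c|c|c}
 & N & \beta(n,n') & T & \theta(x,y)\\ \hline
 v|p,\ \ O_{B,v}=M_2(O_{F,v}) & O_{F,v}^2\ \text{(columns)} & \det(n,n')
   & R_p & \bar xy\\
 v\nmid p,\ \ R_\ell=M_2(\Z_\ell) & O_{B,v} & \Trd(\bar nn')
   & \Z_\ell^2\ \text{(rows)} & Jx^\top y
\end{array}
\]
This is indeed a form. We have $\beta(bn,n')=\beta(n,\bar bn')$, so $b^*$ is
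adjoint to $b$ for $\beta(n,\gamma^{-1}n')$. Since $\bar\gamma=-\gamma$, the
latter pairing is symmetric in the first row and alternating in the second,
while $\theta$ is Hermitian in the first and skew-Hermitian in the second.

Part (1) follows from $\End(P)=\End_{O_{B,v}}(N)\otimes\End_{R_\ell}(T)$ and
$O_{B,v}^{\rm op}\simeq O_{B,v}$.

As $T$ is self-dual for $\theta$, we have $P^\vee=\gamma N^\#\otimes T$,
where $N^\#$ is the dual of $N$ for $\Tr_{F_v/\Q_\ell}\circ\beta$. If
$v\nmid\Delta$, then $N^\#$ is an $F_v^\times$-multiple of $N$. So is
$\gamma N^\#$, because $\gamma$ normalizes $O_{B,v}\simeq M_2(O_{F,v})$ and
therefore lies in $F_v^\times O_{B,v}^\times$. If $v|\Delta$, then $N^\#$ is
an $F_v^\times$-multiple of the inverse of the maximal ideal of $O_{B,v}$.
Hence $\gamma N^\#$ is a power of that ideal, with exponent congruent to
$\ord_v(\Nrd\gamma)-1$ modulo $2$. This proves (2).

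For $v\nmid p$ the order $O_{B,v}\otimes R_\ell^{\rm op}\simeq M_2(O_{B,v})$
is maximal, so all lattices in $W_v$ are isomorphic
\cite[(18.10)]{reiner}. Now let $v|p$, let $\mathfrak p$ be the maximal ideal
of $R_p$, and put $K=\kappa_v\otimes_{\F_p}\F_{p^2}$. The quotient
$L/L\mathfrak p$ is an $M_2(K)$-module of the same cardinality as
$(P/P\mathfrak p)^m=(K^2)^m$. If $K$ is a field, the two modules are
therefore isomorphic. If not, conjugation on $\F_{p^2}$ exchanges the two
primitive idempotents of $K$. They are then adjoint to each other for the
perfect $\F_{p^2}$-valued Hermitian pairing on $L/L\mathfrak p$, so they have
equal rank, and again the two modules are isomorphic. Since $P$ is projective
over $O_{B,v}\otimes R_p^{\rm op}$, an isomorphism lifts to a map
$P^m\to L$. This map is onto by Nakayama's lemma, and bijective because the
ranks agree.
\end{proof}

Put
\[
 U_v:=\GL_m(\calO_v),\qquad H_v:=\Her_v\cap\,\delta U_v .
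\]
By the lemma, every $L\in X_v$ is $uP^m$ for a unique coset $uU_v$ in
$\GL_m(B'_v)$. The dual of $uP^m$ is $(u^\dagger)^{-1}\delta P^m$. Therefore
\begin{equation}\label{eq:gram}
 X_v=\{u\in\GL_m(B'_v):u^\dagger u\in H_v\}/U_v .
\end{equation}

\section{A product formula}

\subsection{}
Let $v$ be any place. On $F_v$ we use Lebesgue measure if $v$ is real, and
the measure with $\vol(O_{F,v})=1$ if $v$ is finite. On $B'_v$ we use
\begin{equation}\label{eq:dx}
 |\det(\Trd(e_ie_j))|_v^{1/2}\,dx_1\,dx_2\,dx_3\,dx_4\qquad
 (x=\textstyle\sum x_ie_i),
\end{equation}
which does not depend on the basis $(e_i)$. For real $v$ this is $4$ times
Lebesgue measure on the Hamilton quaternions. For finite $v$ the volume of an
order is the absolute value of its reduced discriminant, so Lemma~\ref{31}(1)
gives
\[
 \vol(\calO_v)=1\ \text{ if }v\nmid p\Delta,\qquad
 \vol(\calO_v)=q_v^{-1}\ \text{ if }v|p\Delta .
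\]

Put $du=\prod_{i,j}du_{ij}$ on $M_m(B'_v)$ and
$dh=\prod_{i\le j}dh_{ij}$ on $\Her_v$, where $h_{ii}\in F_v$. With
$\|u\|:=|\Nrd u|_v$, we measure sets of invertible matrices by
\[
 d^\times u=\|u\|^{-2m}du,\qquad d^\times h=\|h\|^{-(2m-1)/2}dh .
\]
The first is a Haar measure. The second is invariant under $h\mapsto ch$ for
$c\in F_v^\times$, as $\dim_F\Her=m(2m-1)$. It is also invariant under
$h\mapsto u^\dagger hu$. Indeed, the determinant of this map is an algebraic
character of $u$, hence a power of $\Nrd u$, and scalar matrices show that the
exponent is $2m-1$.

Write $G_v=G(F_v)$. The submersion $u\mapsto h=u^\dagger u$ identifies
$G_v\backslash\GL_m(B'_v)$ with an open subset of $\Her_v$. We give $G_v$ the
Haar measure $ds$ for which
\begin{equation}\label{eq:fubini}
 \int f(u)\,d^\times u=\int\Big(\int_{G_v}f(su)\,ds\Big)\,d^\times h .
\end{equation}
Take for $(e_i)$ an $F$-basis of $B'$. Then $ds$ is the measure attached to
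the $F$-rational invariant differential form $du/dh$ on $G$, times a fixed
power of the constant in \eqref{eq:dx}. These constants have product $1$ over
all $v$. Hence $D_F^{-\dim G/2}\prod_vds$ is the Tamagawa measure. Weil's
theorem \cite[\S4.4]{weil} that $G$ has Tamagawa number one thus says that,
for $\prod_v ds$,
\begin{equation}\label{eq:weil}
 \vol\big(G(F)\backslash G(\A_F)\big)=D_F^{m(2m+1)/2}.
\end{equation}

\subsection{}
Define the \emph{local masses} by
\[
 \mu_v:=\vol(G_v)^{-1}\quad(v\text{ real}),\qquad
 \mu_v:=\sum_{L\in G_v\backslash X_v}\vol(\Stab L)^{-1}
 \quad(v\text{ finite}).
\]

\begin{prop}\label{41}
We have $\Mass(\Lambda^B_g)=D_F^{m(2m+1)/2}\prod_v\mu_v$.
\end{prop}

\begin{proof}
The decomposition $W\otimes\Q_\ell=\bigoplus_{v|\ell}W_v$ is orthogonal, and
any lattice in $W$ is self-dual at almost all $v$. So $X$ is the restricted
product of the $X_v$. If some $X_v$ is empty, both sides vanish. Otherwise
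let $L\in X$. Splitting $G(\A_F)$ into double cosets under $G(F)$ and the
compact open subgroup $\prod_{v|\infty}G_v\times\prod_{v\nmid\infty}\Stab L_v$,
we see from \eqref{eq:weil} and Proposition~\ref{22} that the orbit
$G(\A_{F,f})L$ contributes
\[
 D_F^{m(2m+1)/2}\prod_{v|\infty}\mu_v
 \prod_{v\nmid\infty}\vol(\Stab L_v)^{-1}
\]
to the mass. Sum this convergent product over the orbits which agree with
that of $L$ outside a finite set $\Sigma$ of finite places. This replaces the
factor at each $v\in\Sigma$ by $\mu_v$. Now let $\Sigma$ increase.
\end{proof}

The next lemma takes the place of the local classifications.

\begin{lemma}\label{42}
For finite $v$ we have $\mu_v=\vol(H_v)/\vol(U_v)$.
\end{lemma}

\begin{proof}
For $L=uP^m\in X_v$, let $H(L):=\{w^\dagger w:w\in uU_v\}$ be the set of its
Gram matrices. Applied to the characteristic function of $uU_v$, formula
\eqref{eq:fubini} gives
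\[
 \vol(U_v)=\vol(\Stab L)\cdot\vol(H(L)).
\]
By \eqref{eq:gram} and Lemma~\ref{21}(2), the sets $H(L)$ for
$L\in G_v\backslash X_v$ partition $H_v$.
\end{proof}

\section{Local masses $\mu_v$}

Consider the $n\times n$ matrices over $\F_q$, the alternating
$2n\times2n$ matrices over $\F_q$, and the Hermitian $n\times n$ matrices over
$\F_{q^2}$. The invertible ones number $|\GL_n(\F_q)|$,
$[\GL_{2n}(\F_q):\Sp_{2n}(\F_q)]$ and $[\GL_n(\F_{q^2}):{\rm U}_n(\F_q)]$. By
the usual formulas for these group orders, their proportions are respectively
\begin{equation}\label{eq:count}
 \prod_{i=1}^n(1-q^{-i}),\qquad \prod_{i=1}^n(1-q^{1-2i}),\qquad
 \prod_{i=1}^n(1+(-q)^{-i}).
\end{equation}

\begin{prop}\label{51}
For finite $v$ we have $\mu_v=c_v\prod_{i=1}^m(1-q_v^{-2i})^{-1}$, where
$c_v:=1$ if $v\nmid p\Delta$.
\end{prop}

\begin{proof}
Write $q=q_v$. Since $d^\times h$ is invariant under $F_v^\times$, we may
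compute $\vol(H_v)$ with $\delta=1$ if $v\notin S$, and with $\delta=\Pi$ if
$v\in S$. Let $a$ be the proportion of $U_v$ in $M_m(\calO_v)$, and let $b$ be
that of $H_v$ in $\Her_v\cap\delta M_m(\calO_v)$, both for additive measure.
They can be computed modulo the radical of $\calO_v$. For $v\notin S$,
Lemma~\ref{42} reads
\[
 \mu_v=\vol(\calO_v)^{-m(m+1)/2}\,b/a .
\]

(i) Let $v\nmid p\Delta$, so that $\calO_v=M_2(O_{F,v})$. Multiplication by
$\diag(J,\dots,J)$ turns the Hermitian matrices into the alternating matrices
of size $2m$ over $O_{F,v}$. By \eqref{eq:count},
$a=\prod_{i=1}^{2m}(1-q^{-i})$ and $b=\prod_{i=1}^m(1-q^{1-2i})$, which gives
the claim.

(ii) Let $v|p\Delta$ and $v\notin S$. By Lemma~\ref{31}(1), the quotient of
$\calO_v$ by its radical is $\F_{q^2}$ if $v|\Delta$, and
$\kappa_v\otimes\F_{p^2}$ if $v|p$. The involution induces its non-trivial
$\kappa_v$-automorphism. If $v|\Delta'$, the quotient is a field, and
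\[
 a=\prod_{i=1}^m(1-q^{-2i}),\qquad b=\prod_{i=1}^m(1+(-q)^{-i}),\qquad
 \mu_v=\prod_{i=1}^m\frac{q^i+(-1)^i}{1-q^{-2i}} .
\]
If $v\nmid\Delta'$, it is $\F_q\times\F_q$, and the Hermitian matrices over it
are the pairs $(z,z^\top)$. So
\[
 a=\prod_{i=1}^m(1-q^{-i})^2,\qquad b=\prod_{i=1}^m(1-q^{-i}),\qquad
 \mu_v=\prod_{i=1}^m\frac{q^i+1}{1-q^{-2i}} .
\]

(iii) Let $v\in S$. Then $\vol(U_v)=q^{-m^2}a$ with
$a=\prod_{i=1}^m(1-q^{-2i})$. The group $\Her_v\cap\Pi M_m(\calO_v)$ has
$dh$-volume $q^{-m}q^{-3m(m-1)/2}$, and $\|h\|=q^{-m}$ on $H_v$. Hence
\[
 \mu_v=q^{m^2-m-3m(m-1)/2+m(2m-1)/2}\,b/a=q^{m^2/2}\,b/a .
\]
We have $F_v\cap\Pi\calO_v\subset\Pi^2\calO_v$, and so
$\bar x\equiv-x \pmod{\Pi^2}$ for $x\in\Pi\calO_v$. Therefore
$h\mapsto\Pi^{-1}h\bmod\Pi$ maps the above group onto the alternating
$m\times m$ matrices over $\F_{q^2}$. If $m$ is odd, none of them is
invertible, so $b=0$. If $m$ is even, then
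$b=\prod_{i=1}^{m/2}(1-q^{2-4i})$. In both cases $q^{m^2/2}b=c_v$.
\end{proof}

\begin{lemma}\label{52}
For real $v$ we have $\mu_v=\prod_{i=1}^m(2i-1)!\,(2\pi)^{-2i}$.
\end{lemma}

\begin{proof}
This is the classical Gaussian integral. Write $\tr h=\sum h_{ii}$, and take
$f(u)=e^{-\tr(u^\dagger u)}\|u\|^{2m}$ in \eqref{eq:fubini}. We get
\[
 (4\pi^2)^{m^2}=\vol(G_v)\,I_m,\qquad
 I_m:=\int_{h>0}e^{-\tr h}\,\|h\|^{1/2}\,dh .
\]
Substitute
$h=\left(\begin{smallmatrix}t&z\\ z^\dagger&h'+z^\dagger z/t
\end{smallmatrix}\right)$, where $t>0$, $z$ is a row of $m-1$ quaternions, and
$h'>0$. The Jacobian is $1$ and $\|h\|^{1/2}=t\,\|h'\|^{1/2}$. So $I_0=1$ and
\[
 I_m=I_{m-1}\int_0^\infty te^{-t}(4\pi^2t^2)^{m-1}\,dt
 =(4\pi^2)^{m-1}(2m-1)!\,I_{m-1}.
\]
Thus $\mu_v=(4\pi^2)^{-m^2}I_m=(4\pi^2)^{-m(m+1)/2}\prod_{i=1}^m(2i-1)!$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{12}]
Since $\sum_{i=1}^m(2i-\frac12)=m(2m+1)/2$, Propositions~\ref{41} and
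\ref{51} and Lemma~\ref{52} give
\[
 \Mass(\Lambda^B_g)=\prod_{i=1}^m\Big\{D_F^{2i-1/2}
 \Big(\frac{(2i-1)!}{(2\pi)^{2i}}\Big)^{d}\zeta_F(2i)\Big\}
 \prod_{v|p\Delta}c_v .
\]
By the functional equation, the term in braces is
$(-1)^{di}\,2^{-d}\,\zeta_F(1-2i)$.
\end{proof}

\end{document}
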